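\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,bottom=2.7cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ent}{\mathbf{H}}
\newcommand{\nrg}{\mathbf{E}}
\newcommand{\dss}{\mathbf{D}}
\newcommand{\loc}{\mathcal{E}}
\newcommand{\dff}{\mathrm D}
\newcommand{\hi}{{1/2}}
\newcommand{\kph}{{k+1/2}}
\newcommand{\kmh}{{k-1/2}}
\newcommand{\kapph}{{\kappa+1/2}}
\newcommand{\kapmh}{{\kappa-1/2}}
\newcommand{\nph}{{n+1/2}}
\newcommand{\nmh}{{n-1/2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Discrete waiting times under a mass criterion]{Waiting times under a mass criterion in Lagrangian discretizations of porous medium and thin film equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

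\begin{abstract}
Fischer and Matthes found waiting times in Lagrangian discretizations of the porous medium and thin film equations, assuming an entropy condition on the datum and, for thin films, an equidistant mesh. We show that a bound on the mass near the edge of support suffices. For the porous medium scheme, on arbitrary meshes, this criterion is also necessary, and the discrete edge and the discrete waiting time converge to the exact ones. For the thin film scheme we obtain a waiting time on all meshes of bounded ratio. Under a mild grading condition, the displacement of the edge is of optimal order in both directions; a counterexample shows that this fails for strongly graded meshes. The thin film proof combines a localized energy estimate with a discrete maximum principle for the pressure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The evolution equations and waiting times}
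We study the edge of support in discretizations of the porous medium equation with exponent $m>1$,
\begin{align}\label{eq:PME}
 \partial_tu=\partial_{xx}(u^m),
\end{align}
and of the thin film equation with linear mobility and zero contact angle,
\begin{align}\label{eq:TF}
 \partial_tu=-\partial_x(u\,\partial_{xxx}u).
\end{align}
The initial datum $\bar u$ is continuous, has unit mass, is positive on a bounded interval $(a,b)$, and vanishes elsewhere. A waiting time occurs at $a$ if the support does not advance beyond $a$ during an initial time interval. We measure the flatness of $\bar u$ by
\begin{align}\label{eq:B}
 B:=\sup_{r>0}\,r^{-1/\gamma}\int_a^{a+r}\bar u\dd x,\qquad
 \gamma:=\frac{m-1}{m+1}\ \text{for \eqref{eq:PME}},\quad \gamma:=\frac15\ \text{for \eqref{eq:TF}}.
\end{align}
For \eqref{eq:PME}, a waiting time occurs if and only if $B<\infty$, see \cite{Alikakos,Vazquez84}. For thin film equations, sufficient criteria involving entropies or energies go back to \cite{DGG}. De~Nitti and Fischer \cite{DNF} replaced them by a mass criterion for the mobilities $u^n$ with $1<n<3$, a range that excludes \eqref{eq:TF}. The stationary solution $(x-a)_+^2$ indicates that no full converse should be expected for \eqref{eq:TF}; see \cite{Fischer} for partial ones.

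\subsection{Discretization}
We use the schemes of \cite{FM}, whose convergence has been studied in \cite{MO,OM,DFM}. Fix a mesh $0=\xi_0<\dots<\xi_K=1$ in mass space. Integers $k$ label nodes, and half-integers $\kappa$ label cells. Their masses are
\[
 \delta_\kappa=\xi_\kapph-\xi_\kapmh,\qquad \delta_k=\tfrac12(\delta_\kmh+\delta_\kph),\qquad h:=\max_\kappa\delta_\kappa .
\]
The unknowns are the positions $x_0(t)<\dots<x_K(t)$. Cell $\kappa$ has length $\ell_\kappa=x_\kapph-x_\kapmh$ and density $z_\kappa=\delta_\kappa/\ell_\kappa$. Masses, lengths, densities and pressures are set to zero at $\kappa=-\hi$ and $\kappa=K+\hi$. With $\dff_kf=(f_\kph-f_\kmh)/\delta_k$ and $\Delta_\kappa f=(\dff_\kapph f-\dff_\kapmh f)/\delta_\kappa$, the schemes read
\begin{align}
 \label{eq:dPME}\dot x_k&=-\dff_k(z^m),\\
 \label{eq:dTF}\dot x_k&=\dff_kP,\quad\text{with the pressure}\quad P=\tfrac12z^3\Delta z+\tfrac14z^2\Delta(z^2).
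\end{align}
The initial positions $\bar x_k\in[a,b]$ are given by $\int_a^{\bar x_k}\bar u\dd x=\xi_k$. Hence $\bar x_0=a$, and
\begin{align}\label{eq:init}
 \bar x_k-a\ge(\xi_k/B)^\gamma .
\end{align}
The mesh has \emph{ratio at most $\Lambda$} if $\delta_{\kappa'}\le\Lambda\delta_\kappa$ for all adjacent cells. It is \emph{moderately graded} with constant $\Lambda\ge1$ if
\begin{align}\label{eq:M}\tag{M}
 \delta_\kappa\le\Lambda\delta_{\kappa'}+\sum_{\nu\text{ strictly between }\kappa,\kappa'}\delta_\nu\qquad\text{for all cells }\kappa,\kappa' .
\end{align}
Such a mesh has ratio at most $\Lambda$. Condition \eqref{eq:M} holds for quasi-uniform meshes, for all meshes of ratio at most $2$, and for algebraically graded meshes like those in the simulations of \cite{FM}; see Section~\ref{sct:prelim}.

\subsection{Results}
The closest earlier work is that of Fischer and Matthes \cite{FM}. They assume that
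\[
 \bar b:=\sup_{r>0}\ \Big(\int_a^{a+r}\bar u^{1+\alpha}\dd x\Big)\Big(\int_a^{a+r}\bar u\dd x\Big)^{-1-\alpha(1-\gamma)}<\infty .
\]
For \eqref{eq:dPME}, with $\alpha=m-1$ and bounded mesh ratio, they prove $|x_0(t)-a|\le2\delta_\hi^\gamma(\bar bt)^{1/2}$ for $t\le c\bar b^{-1/\gamma}$. For \eqref{eq:dTF}, with $0<\alpha<\frac1{32}$ and an equidistant mesh, they prove $|x_0(t)-a|\le C\delta_\hi^{1/5}(\bar b^4t^{1+\alpha})^{1/(5+\alpha)}$ for $t\le c\bar b^{-5/\alpha}$. More recently, Di~Francesco and Matthes \cite{DFM} proved an Aronson--B\'enilan estimate for \eqref{eq:dPME} on equidistant meshes. They deduced convergence of the densities and the growth bound $t^{1/(m+1)}$ for the length of the support.

Our first result locates the discrete edge up to constants and a shift of one index. We set $\xi_{K+1}:=1$.

\begin{theorem}\label{thm:PME}
There are $c,C>0$, depending only on $m$, such that on every mesh the solution to \eqref{eq:dPME} satisfies, for all $t\ge0$,
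\begin{align}\label{eq:HLPME}
 \min_k\Big\{\bar x_k-Ct^{\frac1{m+1}}\xi_{k+1}^\gamma\Big\}\le x_0(t)\le\min_k\Big\{\bar x_k-\tfrac18t^{\frac1{m+1}}\xi_k^\gamma\Big\}.
\end{align}
Moreover, the following holds.
\begin{enumerate}
\item[(a)] If $B<\infty$, then $0\le a-x_0(t)\le Ct^{1/(m+1)}h^\gamma$ for $t\le cB^{1-m}$. If the mesh ratio is at most $\Lambda$, and $c,C$ may depend on $\Lambda$, then also $a-x_0(t)\le C(\delta_\hi/B)^\gamma B^{m-1}t$.
\item[(b)] If $t>8^{m+1}B^{1-m}$, then $\limsup_{h\to0}x_0(t)<a$. For $B=\infty$ this applies to every $t>0$.
\item[(c)] Let $a^*(t)$ be the left edge of support of the solution to \eqref{eq:PME}, and $\gamma':=\gamma/(2+4\gamma)$. Then
\[ \sup_{0\le t\le T}|x_0(t)-a^*(t)|\le C(m,T,\bar u)\,h^{\gamma'} . \]
If $\eps_h\to0$ and $h^{\gamma'}=o(\eps_h)$, then the time at which $x_0$ passes $a-\eps_h$ converges to the exact waiting time $T^*=\sup\{t:a^*(t)=a\}$ as $h\to0$.
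\end{enumerate}
\end{theorem}

Numerical interfaces for other schemes have been analyzed, e.g., in \cite{DH,BD}. Our main result concerns thin films.

\begin{theorem}\label{thm:TF}
Let the mesh ratio be at most $\Lambda$. There are $c,C>0$, depending only on $\Lambda$, such that the solution to \eqref{eq:dTF} has the following properties.
\begin{enumerate}
\item[(a)] For all $t\ge0$,
\begin{align}\label{eq:HLTF}
 x_0(t)\ge\min_k\Big\{\bar x_k-C(t\,\xi_{k+1})^{1/5}\Big\}-Ct^{1/5}h^{1/(24\Lambda)} .
\end{align}
If $B<\infty$, then $x_0(t)\ge a-Ct^{1/5}h^{1/(24\Lambda)}$ for $t\le c/B$.
\item[(b)] If \eqref{eq:M} holds, then the last term in \eqref{eq:HLTF} can be omitted. If in addition $B<\infty$, then
\begin{align}\label{eq:mainTF}
 |x_0(t)-a|\le C\Big(\frac{\delta_\hi}B\Big)^{1/5}(Bt)^{7/12}\qquad\text{for all } t\le\frac cB .
\end{align}
\end{enumerate}
\end{theorem}

H\"older's inequality gives $B\le\bar b^{1/(\alpha\gamma)}$. Therefore Theorems~\ref{thm:PME}(a) and~\ref{thm:TF}(b) contain both results of \cite{FM}, up to the values of the constants. The hypothesis is strictly weaker: a datum consisting of a very flat profile plus bumps of mass $2^{-j/\gamma}$ and height $1/j$ at the points $a+2^{-j}$ has $B<\infty$, but $\bar b=\infty$ for every $\alpha>0$.

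In Section~\ref{sct:examples} we show that the order $\delta_\hi^{1/5}$ and the time scale $1/B$ in \eqref{eq:mainTF} are optimal. One might expect \eqref{eq:mainTF} on all meshes of bounded ratio, but that is false.

\begin{theorem}\label{thm:counter}
There is $c>0$ with the following property. For every sufficiently large $\Lambda$ and every $K\ge3$, there is a datum with $B\le1$ for which the solution to \eqref{eq:dTF} on the mesh with $\delta_{\kappa+1}=\Lambda\delta_\kappa$ satisfies
\[ x_0(t)-a\ge c\,t\,\delta_\hi^{\log16/\log\Lambda}\qquad\text{for all }t\le c. \]
\end{theorem}

We do not know whether the last term in \eqref{eq:HLTF} is needed when \eqref{eq:M} fails, or whether the bound on the mesh ratio can be removed from Theorem~\ref{thm:TF}(a). The rate in Theorem~\ref{thm:PME}(c) is not claimed to be optimal.

The thin film proof in \cite{FM} rests on a discrete entropy estimate for equidistant meshes. We use the energy instead and localize it in physical space, as Bernis \cite{Bernis} did for the PDE. From \cite{DNF} we take the ideas of propagating a mass bound together with a dissipation bound through all scales, and of removing the initial energy by a weight in time. Two further ingredients are needed for the scheme. Lemma~\ref{lem:static} is a substitute for Bernis' integral inequalities, based on the monotonicity of $P_\kappa$ in the neighboring densities. Lemma~\ref{lem:diss} corrects the energy at a long cell, which can couple very different scales.

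\section{Preliminaries on the discretization}\label{sct:prelim}

\subsection{Meshes}
Let $\mu_k:=\sum_{j\le k}\delta_j=\xi_k+\frac12\delta_\kph$, so that $\xi_k\le\mu_k\le\xi_{k+1}$. If the mesh ratio is at most $\Lambda$, then for all cells $\kappa$ and all $k\ge1$,
\begin{align}\label{eq:ratio}
 \tfrac12\delta_\kappa\le\delta_{\kappa\pm\hi}\le\Lambda\delta_\kappa,\qquad \mu_k\le(1+\Lambda)\xi_k .
\end{align}
Averaging \eqref{eq:M} over the two cells adjacent to a node $j$ gives
\begin{align}\label{eq:Mnode}
 \delta_j\le2\Lambda\delta_i+\sum_{l\text{ strictly between }i,j}\delta_l\qquad\text{for all nodes }i,j .
\end{align}
The proof of Theorem~\ref{thm:TF}(b) also applies if one takes $\delta_0=\delta_K=1/K$ on an equidistant mesh, as in the thin film section of \cite{FM}.

Meshes of ratio at most $2$ satisfy \eqref{eq:M} with $\Lambda=2$, by induction on $|\kappa-\kappa'|$. Now let $\delta_\kappa$ be comparable to $K^{-1-p}\min\{\kappa,K-\kappa\}^p$ for some $p\ge0$, and fix a large integer $n_0$. If $\min\{\kappa,K-\kappa\}\le2n_0$ or $|\kappa-\kappa'|\le n_0$, then $\delta_\kappa/\delta_{\kappa'}$ is bounded. Otherwise the $n_0$ cells next to $\kappa$ in the direction of $\kappa'$ together outweigh $\kappa$. So \eqref{eq:M} holds uniformly in $K$.

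\subsection{Gradient flow structure}
With respect to the norm $(\sum_k\delta_kv_k^2)^{1/2}$, the schemes are the gradient flows of
\[
 \ent=\sum_\kappa\frac{z_\kappa^{m-1}}{m-1}\delta_\kappa\qquad\text{and}\qquad
 \nrg=\sum_ke_k,\quad e_k:=\tfrac14(z_\kph+z_\kmh)(\dff_kz)^2\delta_k,
\]
respectively; for the latter, take $\phi\equiv1$ in \eqref{eq:identity} below. The function $\ent$ is convex in $x$. Since $\sum_k(\dff_kz^{3/2})^2\delta_k\le9\nrg$, we have
\begin{align}\label{eq:Elower}
 \max_\kappa z_\kappa^3\le9\nrg .
\end{align}
Thus no cell collapses under either flow, and solutions exist globally. The scheme \eqref{eq:dTF} is invariant under multiplying lengths by $r$, masses by $\rho$, and time by $r^5/\rho$.

\section{The discrete porous medium equation}

\subsection{The comparison estimate}
We compare integrated quantities, in the spirit of the shifting comparison in \cite{Vazquez83}. The sums $Y_\kph:=\sum_{j\le k}\delta_jx_j$ satisfy
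\begin{align}\label{eq:Y}
 \dot Y_\kappa=-z_\kappa^m .
\end{align}
In particular, $x_0$ and all $Y_\kappa$ are non-increasing, and $Y_{K+\hi}$ is constant.

\begin{lemma}\label{lem:barrier}
There is $A=A(m)$ with the following property. Given $T>0$ and $y\in\mathbb R$, let $\lambda(t)=A(T-t)^{1/(m+1)}$ and $\underline x_k=y+\lambda\mu_k^\gamma$, with associated $\underline Y$ and $\underline z$. Let $0\le n\le K$. If $\bar x_k\ge\underline x_k(0)$ for $k\le n$, and $Y_\nph\ge\underline Y_\nph$ on $[0,T]$, then $x_0\ge\underline x_0$ on $[0,T]$. For $n=K$, the second hypothesis follows from the first.
\end{lemma}

\begin{proof}
For $k<K$, the number $\frac12\delta_\kph$ is at most $\mu_k$ and at most $\mu_{k+1}-\mu_k$. Hence $\mu_{k+1}^\gamma-\mu_k^\gamma\ge\frac\gamma4\mu_k^{\gamma-1}\delta_\kph$. Since $m(1-\gamma)=1+\gamma$, we get for $t<T$
\[
 \underline z_\kph^m\le\Big(\frac4{\gamma\lambda}\Big)^m\mu_k^{1+\gamma},\qquad
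 -\ddt\underline Y_\kph=\frac{A^{m+1}}{(m+1)\lambda^m}\sum_{j\le k}\delta_j\mu_j^\gamma\ge\frac{A^{m+1}\mu_k^{1+\gamma}}{2(m+1)\lambda^m}.
\]
So $\ddt\underline Y_\kph<-\underline z_\kph^m$ if $A$ is large. After an arbitrarily small decrease of $y$, the hypotheses are strict. Suppose that $Y_\kph-\underline Y_\kph$ vanishes for some $k<n$ at a first time $t<T$. The neighboring differences are non-negative then, so $x_k\le\underline x_k$ and $x_{k+1}\ge\underline x_{k+1}$. Thus $z_\kph\le\underline z_\kph$, and \eqref{eq:Y} gives $\ddt(Y_\kph-\underline Y_\kph)>0$, a contradiction. The claim follows from $Y_\hi=\delta_0x_0$.
\end{proof}

The lower bound in \eqref{eq:HLPME} is the case $n=K$, $T=t$, $y=\min_k\{\bar x_k-\lambda(0)\mu_k^\gamma\}$. For general $n$, the choice $y=\min\{a,Y_\nph(t)/\mu_n\}-\lambda(0)\mu_n^\gamma$ is admissible because $Y_\nph$ is non-increasing. It yields the second inequality in
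\begin{align}\label{eq:tail}
 0\le\min\{a,Y_\nph(t)/\mu_n\}-x_0(t)\le At^{\frac1{m+1}}\mu_n^\gamma;
\end{align}
the first one is obvious.

\subsection{The upper bound}
Fix $t>0$ and $k\ge1$, and put $y=x_0(t)$ and $L=\bar x_k-y$. On $[0,t]$, all nodes lie to the right of $y$. So \eqref{eq:Y} gives
\begin{align}\label{eq:upper1}
 0\le\sum_{i\le j}\delta_i(x_i-y)\le L\mu_j\quad(j\le k),\qquad \int_0^tz_\kappa^m\dd s\le L\xi_k\quad(\kappa<k).
\end{align}
Let $\mathcal Ix$ be the piecewise linear function on $[0,1]$ with $\mathcal Ix(\xi_j)=x_j$, and let $\hat\delta=\frac12\delta_\kmh\le\delta_k$. On $[0,t]$,
\[
 \int_0^{\xi_k}(\mathcal Ix-y)\dd\xi=\sum_{i<k}\delta_i(x_i-y)+\hat\delta(x_k-y)\le L\mu_{k-1}+L\mu_k\frac{\hat\delta}{\delta_k}\le2L\xi_k,
\]
since $\mu_{k-1}+\hat\delta=\xi_k$. Hence $\mathcal Ix(\xi_k/2)\le y+4L$. By Jensen's inequality, the mean of $z^m=(\partial_\xi\mathcal Ix)^{-m}$ over $(0,\xi_k/2)$ is at least $(\xi_k/8L)^m$. Now \eqref{eq:upper1} implies $t(\xi_k/8L)^m\le L\xi_k$, so $L\ge\frac18t^{1/(m+1)}\xi_k^\gamma$. This completes the proof of \eqref{eq:HLPME}.

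\subsection{End of the proof of Theorem \ref{thm:PME}}
The first claim in (a) follows from \eqref{eq:HLPME}, \eqref{eq:init} and $\xi_{k+1}^\gamma\le\xi_k^\gamma+h^\gamma$. For the second, choose $T$ such that $\lambda(0)=((1+\Lambda)B)^{-\gamma}$, and $y=a-\lambda(0)\mu_0^\gamma$. By \eqref{eq:init} and \eqref{eq:ratio}, Lemma~\ref{lem:barrier} applies with $n=K$. It gives $a-x_0(t)\le(\lambda(0)-\lambda(t))\mu_0^\gamma\le\lambda(0)\mu_0^\gamma\,t/T$.

In the situation of (b), there is $r>0$ such that $\rho=\int_a^{a+r}\bar u\dd x$ satisfies $r<\frac18t^{1/(m+1)}\rho^\gamma$. Take the largest $k$ with $\xi_k\le\rho$ in \eqref{eq:HLPME}. Then $\bar x_k\le a+r$ and $\xi_k\ge\rho-h$, and (b) follows.

For (c), let $X(t)\in L^2(0,1)$ be the inverse distribution function of $u(t)$. For non-decreasing $V$, let $\ent(V)$ be the integral of $w^m/(m-1)$, where $w$ is the density with inverse distribution function $V$. Thus $\ent(\mathcal Ix)=\ent(x)$. By the gradient flow characterization of \eqref{eq:PME} in \cite[Sections 11.1--11.2]{AGS}, we have $\int_0^T\|\dot X\|^2\dd t\le\ent(X(0))$ and, for almost every $t$ and all such $V$,
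\[ \langle\dot X,X-V\rangle\le\ent(V)-\ent(X). \]
The support of $u$ is non-decreasing and bounded on $[0,T]$, see \cite{VazquezBook}. The discrete support is bounded uniformly in the mesh, by \eqref{eq:HLPME} and its mirror image.

Let $\mathcal Jx$ equal $x_k$ on $(\mu_{k-1},\mu_k)$, where $\mu_{-1}=0$. Put $\hat x_k=X(t,\xi_k)$, with one-sided limits at $0$ and $1$. Jensen's inequality gives $\ent(\hat x)\le\ent(X)$, and convexity gives $\langle\mathcal J\dot x,\mathcal Jx-\mathcal J\hat x\rangle\le\ent(\hat x)-\ent(x)$. Comparing values cell by cell, we find that $\|\mathcal Ix-\mathcal Jx\|$ and $\|X-\mathcal J\hat x\|$ are at most $Ch^{1/2}$. With $V=\mathcal Ix$, it follows that
\[ \frac12\ddt\|X-\mathcal Jx\|^2\le Ch^{1/2}\big(\|\dot X\|+\|\mathcal J\dot x\|\big). \]
Since $\int_0^T\|\mathcal J\dot x\|^2\dd t\le\ent(\bar x)\le\ent(X(0))$, we obtain $\|X-\mathcal Jx\|\le Ch^{1/4}$ on $[0,T]$.

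Given $\mu\in(0,1]$, use \eqref{eq:tail} with the smallest $n$ such that $\mu_n\ge\mu$. The mean of $\mathcal Jx$ over $(0,\mu)$ lies between $x_0$ and $Y_\nph/\mu_n$. Therefore
\[
 \Big|x_0(t)-\min\Big\{a,\frac1\mu\int_0^\mu X(t)\dd\xi\Big\}\Big|\le C\big((\mu+h)^\gamma+h^{1/4}\mu^{-1/2}\big).
\]
Letting $h\to0$ and then $\mu\to0$ shows $x_0(t)\to a^*(t)$. So the minimum above differs from $a^*(t)$ by at most $C\mu^\gamma$, and $\mu=h^{1/(2+4\gamma)}$ gives the stated rate. For small $h$ we thus have $x_0(T^*)>a-\eps_h$, and $x_0(t)<a-\eps_h$ at any fixed $t>T^*$. As $x_0$ is monotone, the last claim follows.\qed

\section{The thin film equation}

Throughout this section the mesh ratio is at most $\Lambda$, and constants depend only on $\Lambda$. We treat both parts of Theorem~\ref{thm:TF} together, setting
\[
 (\eta,\bar s):=\big(\tfrac14,2\big)\ \text{if \eqref{eq:M} holds},\qquad
 (\eta,\bar s):=\big(\tfrac1{12\Lambda},1+2\Lambda\big)\ \text{otherwise},\qquad \theta:=\frac{1+\eta}2 .
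\]
Write $v_k=\dot x_k$, $p_k=\dff_kz$, $q_k=\frac12\dff_k(z^2)$ and $\pi_\kappa=\sum_\pm\delta_{\kappa\pm\hi}\,p_{\kappa\pm\hi}^2$. Then $e_k=\frac12q_kp_k\delta_k$, and direct calculation gives
\begin{gather}
 \label{eq:P1}P_\kappa=\frac{z_\kappa^2}{4\delta_\kappa}\sum_\pm\frac{z_{\kappa\pm1}^2+2z_\kappa z_{\kappa\pm1}-3z_\kappa^2}{\delta_{\kappa\pm\hi}},\\
 \label{eq:P2}\frac{P_\kappa\delta_\kappa}{z_\kappa^2}=q_\kapph-q_\kapmh-\frac{\pi_\kappa}4=z_\kappa(p_\kapph-p_\kapmh)+\frac{\pi_\kappa}4 .
\end{gather}
The mass and the dissipation to the left of $r$ are
\[ N(r):=\sum_{x_k\le r}\delta_k,\qquad \dss(r):=\sum_{x_k\le r}v_k^2\delta_k . \]
In the next two lemmas the total mass is arbitrary, and we assume that
\begin{align}\label{eq:local}
 x_0>0,\qquad N(16)\le C_0,\qquad\text{and put}\quad M:=1+\dss(16).
\end{align}
Constants may depend on $C_0$, which will itself depend only on $\Lambda$.

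\subsection{Estimates at a fixed time}

\begin{lemma}\label{lem:static}
Under \eqref{eq:local}, the following estimates hold.
\begin{enumerate}
\item[(i)] $P_\kappa\ge-CM^{2/5}z_\kappa^{4/5}$ if $x_\kapph\le8$.
\item[(ii)] $|\dff_k(z^{1/\theta})|\le CM^{1/(8\theta)}$ if $x_k\le4$.
\item[(iii)] $\sum_{x_k\le4}\big(e_k^2/\delta_k+q_k^2\delta_k\big)+\sum_{x_\kapph\le4}P_\kappa^2\ell_\kappa^2/\delta_\kappa\le CM^{4/5}$.
\item[(iv)] If $x_n\le4$ and $\ell_\nph\ge\frac15$, then $z_{n\pm\hi}\le C\delta_n^\theta M^{1/8}$. If also $x_{n+1}\le4$, then $|P_\nph|\le C\delta_n^{1+\eta}M^{1/4}$.
\end{enumerate}
\end{lemma}

\subsubsection{Proof of (i)}
Let $\Pi:=-P_\kappa>0$, and assume first that $p_\kapmh+p_\kapph\le0$. Let $\kappa^*>\kappa$ be the first half-integer with $P_{\kappa^*}>-\Pi/2$ or $x_{\kappa^*-\hi}>16$. It exists because $P_{K+\hi}=0$. For $\kappa\le\nu<\kappa^*$, \eqref{eq:P2} gives
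\[ p_{\nu+\hi}-p_{\nu-\hi}\le-\frac{\Pi\delta_\nu}{2z_\nu^3}. \]
It follows that $p_j<0$ at all nodes $\kappa<j<\kappa^*$, so $z$ decreases there. It also follows that $p_{\nu+\hi}\le-\Pi\delta_\nu/(4z_\nu^3)$. Summing, and using \eqref{eq:ratio}, we get for all nodes $j$ with $\nu<j<\kappa^*$
\[ -p_j\ge\frac{\Pi}{4\Lambda z_\nu^3}\sum_{\nu<i\le j}\delta_i . \]
Multiply by $\delta_j$ and sum over $j$. Since $z_{\kappa^*}\ge0$, this gives
\begin{align}\label{eq:concave}
 z_\nu^4\ge\frac{\Pi\sigma_\nu^2}{8\Lambda},\qquad\text{where}\quad\sigma_\nu:=\sum_{\nu<j<\kappa^*}\delta_j .
\end{align}
We claim that $\Pi^2\le CM\sigma_\kappa$. If $x_{\kappa^*-\hi}\le16$, then
\[ \Pi/2\le P_{\kappa^*}-P_\kappa=\sum_{\kappa<j<\kappa^*}v_j\delta_j\le(M\sigma_\kappa)^{1/2}. \]
Otherwise the cells $\kappa\le\nu<\kappa^*$ cover $[8,16]$, and \eqref{eq:concave} yields
\[ 8\le\sum_\nu\frac{\delta_\nu}{z_\nu}\le C\Pi^{-1/4}\sum_\nu\delta_{\nu+\hi}\sigma_\nu^{-1/2}\le C\Pi^{-1/4}\sigma_\kappa^{1/2}. \]
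All nodes in $\sigma_\kappa$ except the last lie in $(0,16]$, so $\sigma_\kappa\le C$ by \eqref{eq:ratio}. Hence $\Pi^2\le C\sigma_\kappa^4\le C\sigma_\kappa$, proving the claim. With \eqref{eq:concave}, we conclude that $\Pi^5\le CM^2\Pi\sigma_\kappa^2\le CM^2z_\kappa^4$.

If $p_\kapmh+p_\kapph>0$, the same argument runs to the left, and only the first stopping rule is needed.\qed

\subsubsection{Proof of (ii)}
Let $A=C_1M^{1/8}$ with $C_1$ large. We show by induction on $k$ that
\begin{align}\label{eq:lip}
 z_\kph^{1/\theta}\le z_\kmh^{1/\theta}+(2\Lambda+1)A^{1/\theta}\delta_k\qquad\text{if }x_k\le4 .
\end{align}
For $\kappa\ge\kmh$, define
\[
 \sigma_\kmh:=\max\big\{(z_\kmh/A)^{1/\theta},\,2\Lambda\delta_k\big\},\qquad
 \sigma_{\kappa+1}:=\sigma_\kappa+\delta_\kapph,\qquad w_\kappa:=z_\kappa\sigma_\kappa^{-\theta}.
\]
By the induction hypothesis and \eqref{eq:local}, $\sigma_\kappa\le C$ as long as $x_\kapmh\le8$, with $C$ independent of $C_1$. By \eqref{eq:Mnode} or \eqref{eq:ratio}, respectively, $\sigma_{\kappa+1}\le\bar s\sigma_\kappa$ for $\kappa>k$. We have $w_\kmh\le A$, and \eqref{eq:lip} follows if $w_\kph\le A$. Suppose instead that $w_\kph>A$.

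Consider a cell $\kappa>k$ with $x_\kapph\le8$, $w_\kappa>A$, and $w_\kappa\ge w_{\kappa\pm1}$. Put $s_\pm=\sigma_{\kappa\pm1}/\sigma_\kappa$. Then $z_{\kappa\pm1}\le s_\pm^\theta z_\kappa$ and $\delta_{\kappa\pm\hi}=|s_\pm-1|\sigma_\kappa$. By \eqref{eq:P1} and Lemma~\ref{lem:elementary} from the appendix,
\[
 P_\kappa\le-c\frac{z_\kappa^4(s_+-s_-)}{\delta_\kappa\sigma_\kappa}\le-c\frac{z_\kappa^4}{\sigma_\kappa^2}
 =-c\,w_\kappa^{16/5}\sigma_\kappa^{16\theta/5-2}z_\kappa^{4/5}\le-cC_1^{16/5}M^{2/5}z_\kappa^{4/5},
\]
where we used $\theta\le\frac58$. For large $C_1$ this contradicts (i), so there is no such cell.

Consequently $w$ keeps increasing until it reaches a cell with $x_\kapph>8$. Such a cell must be reached, because $w_{K+\hi}=0$. The cells traversed cover $[4,8]$ and satisfy $w_\kappa>A$, so
\[ 4\le\sum_\kappa\frac{\delta_\kappa}{z_\kappa}\le\frac2A\sum_\kappa\delta_\kapmh\sigma_\kappa^{-\theta}\le\frac C{C_1}. \]
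This is false for large $C_1$, and \eqref{eq:lip} is proved.

Summing \eqref{eq:lip} gives $z_\kph\le CA$ for $x_k\le4$. With this bound in place of the induction hypothesis, the mirrored argument proves \eqref{eq:lip} with $z_\kph$ and $z_\kmh$ exchanged. There the contradiction comes from $z_{-\hi}=0$.\qed

\subsubsection{Proof of (iii) and (iv)}
Let $n$ be the last node in $(0,4]$; if there is none, nothing is to be shown. By (ii), for $k\le n$ we have $z_{k\pm\hi}\le CM^{1/8}$, and thus
\[ |q_k|\le\theta\max_\pm z_{k\pm\hi}^{2-1/\theta}\,|\dff_k(z^{1/\theta})|\le CM^{1/4}. \]
This bounds $\sum q_k^2\delta_k$. Let $P^-=\max\{-P,0\}$. By (i) and H\"older's inequality,
\[ Q:=\sum_{\kappa<n}\frac{(P_\kappa^-)^2\delta_\kappa}{z_\kappa^2}\le CM^{4/5}\sum_{\kappa<n}\delta_\kappa^{3/5}\ell_\kappa^{2/5}\le CM^{4/5}. \]
Put $g_\kappa=q_\kapph^2+q_\kapph q_\kapmh+q_\kapmh^2\ge\frac12(q_\kapph^2+q_\kapmh^2)$ and $G=\sum_{\kappa<n}g_\kappa\pi_\kappa$. If $P_\kappa<0$, then \eqref{eq:P1} forces $z_{\kappa\pm1}\le Cz_\kappa$, so $g_\kappa\delta_\kappa/z_\kappa^2$ and $\pi_\kappa$ are comparable. By the Cauchy--Schwarz inequality,
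\[ \sum_{\kappa<n}P_\kappa^-\Big(\frac{g_\kappa\delta_\kappa}{z_\kappa^2}+\pi_\kappa\Big)\le C(QG)^{1/2}. \]
Multiplying \eqref{eq:P2} by $g_\kappa$ and summing gives $\frac14G\le q_n^3-q_0^3+C(QG)^{1/2}$. Hence $G\le CM^{4/5}$. Since $q_0^2p_0^2\delta_0=2q_0^3$, we obtain
\[ \sum_{k\le n}\frac{e_k^2}{\delta_k}=\frac14\sum_{k\le n}q_k^2p_k^2\delta_k\le\frac{G+q_0^3}2\le CM^{4/5}. \]
Next, multiply \eqref{eq:P2} by $P_\kappa$ and sum by parts:
\[
 \sum_{\kappa<n}\frac{P_\kappa^2\ell_\kappa^2}{\delta_\kappa}=P_\nmh q_n-\sum_{j<n}v_jq_j\delta_j-\frac14\sum_{\kappa<n}P_\kappa\pi_\kappa\le CM^{3/4}+C(QG)^{1/2}.
\]
Here we used $|P_\nmh|\le\sum_{j<n}|v_j|\delta_j\le CM^{1/2}$. This proves (iii).

For the node $n$ in (iv) we have $z_\nph\le10\delta_n$, so $z_\nph^{1/\theta}\le C\delta_n$. By (ii), $z_\nmh\le C\delta_n^\theta M^{1/8}$, and the same holds for $z_{n+3/2}$ if $x_{n+1}\le4$. Insert these bounds and $z_\nph\le10\delta_n$ into \eqref{eq:P1}.\qed

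\subsection{The dissipation estimate}
Fix smooth $\phi,\chi:\mathbb R\to[0,1]$ such that $\phi=1$ on $(-\infty,1]$, $\phi=0$ on $[2,\infty)$, $\chi=0$ on $(-\infty,3]$, and $\chi=1$ on $[4,\infty)$. Define
\[
 \loc:=\sum_k\phi(x_k)e_k+\sum_{k<K}\phi(x_k)\chi(x_{k+1})f_k,\qquad f_k:=\frac{z_\kmh^3}{4\delta_k}-e_k .
\]
Call the cell $\nph$ \emph{long} if $x_n<2$ and $x_{n+1}>3$. There is at most one long cell, and only that cell contributes to the second sum and to its derivative. The second sum makes $\loc$ independent of all nodes beyond $4$, however far away they are.

\begin{lemma}\label{lem:diss}
At any time at which \eqref{eq:local} holds,
\[ 0\le\loc\le CM^{2/5},\qquad \ddt\loc+\dss(1)\le CM^{9/10}+|v_nP_\nph| . \]
The last term is present only if there is a long cell $\nph$.
\end{lemma}

\begin{proof}
Introduce
\[ \alpha_k^\pm:=\pm z_{k\pm\hi}\frac{\partial e_k}{\partial z_{k\pm\hi}}=\tfrac14z_{k\pm\hi}\big(3z_{k\pm\hi}+z_{k\mp\hi}\big)p_k, \]
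and $\alpha^+_{-1}=\alpha^-_{K+1}=0$. By direct calculation and \eqref{eq:P1},
\begin{align}\label{eq:alpha}
 \alpha_k^+-\alpha_k^-=3e_k,\qquad \alpha_\kapph^--\alpha_\kapmh^+=P_\kappa\ell_\kappa,\qquad |\alpha_k^\pm|\le\tfrac32z_{k\pm\hi}|q_k| .
\end{align}
Write $\phi_k=\phi(x_k)$ and $\phi_k'=\phi'(x_k)$. Let $\phi_\kappa'$ be the mean of $\phi'$ over cell $\kappa$, with $\phi'_{-\hi}=\phi'_0$ and $\phi'_{K+\hi}=\phi'_K$. Since $\dot z_\kappa=-z_\kappa(v_\kapph-v_\kapmh)/\ell_\kappa$, we have $\sum_k\phi_k\dot e_k=\sum_\kappa\tilde P_\kappa(v_\kapph-v_\kapmh)$, where
\[
 \tilde P_\kappa=\frac{\phi_\kapph\alpha^-_\kapph-\phi_\kapmh\alpha^+_\kapmh}{\ell_\kappa}
 =\phi_\kapmh P_\kappa+\phi_\kappa'\alpha^-_\kapph=\phi_\kapph P_\kappa+\phi_\kappa'\alpha^+_\kapmh .
\]
A summation by parts gives
\begin{align}\label{eq:identity}
 \ddt\sum_k\phi_ke_k=-\sum_k\phi_kv_k^2\delta_k-\sum_kv_kR_k,
\end{align}
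where, by \eqref{eq:alpha},
\begin{align*}
 R_k&=\phi'_\kph\alpha^-_{k+1}-\phi'_\kmh\alpha^+_{k-1}-\phi_k'e_k\\
 &=\sum_\pm\phi'_{k\pm\hi}P_{k\pm\hi}\ell_{k\pm\hi}+(\phi'_\kph-\phi'_k)\alpha_k^+-(\phi'_\kmh-\phi'_k)\alpha_k^-+2\phi_k'e_k .
\end{align*}
As $|\phi'_{k\pm\hi}-\phi'_k|\le C\ell_{k\pm\hi}$, the last three terms are bounded by $C(|q_k|\delta_k+e_k)$. A cell with $\phi_\kappa'\neq0$ is long or has $x_\kapph\le3$. If $x_k>3$, then $R_k=0$ unless $k=n+1$ is the right end of a long cell. The Cauchy--Schwarz inequality and Lemma~\ref{lem:static}(iii) thus yield $\sum_k\phi_ke_k\le CM^{2/5}$ and
\begin{align}\label{eq:diss1}
 \ddt\sum_k\phi_ke_k+\dss(1)\le CM^{9/10}+\phi_nv_nP_\nph-\frac{\phi_n\alpha_n^+}{\ell_\nph}v_{n+1}.
\end{align}
The last two terms are absent if there is no long cell, and then we are done.

Otherwise write $z_\pm=z_{n\pm\hi}$, $\ell_\pm=\ell_{n\pm\hi}$ and $y=\max z_\pm$. Then $f_n=z_+(z_-^2+z_+z_--z_+^2)/(4\delta_n)$, and
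\[ \dot f_n=\frac{\alpha_n^+}{\ell_+}(v_{n+1}-v_n)-\frac{z_-}{\ell_-}\frac{\partial f_n}{\partial z_-}(v_n-v_{n-1}), \]
without the second term if $n=0$. Since $\ell_+\ge1$, we have $z_+\le2\delta_n$, and so
\[ |f_n|+|\alpha_n^+|\le Cy^2,\qquad \frac{z_-}{\ell_-}\Big|\frac{\partial f_n}{\partial z_-}\Big|\le\frac{Cy^3}{\delta_n}. \]
Add the derivative of $\phi_n\chi(x_{n+1})f_n$ to the last term of \eqref{eq:diss1}. In the sum, the coefficient of $v_{n+1}$ is
\[ \phi_n\big[(\chi(x_{n+1})-1)\alpha_n^+/\ell_++\chi'(x_{n+1})f_n\big], \]
which vanishes if $x_{n+1}\ge4$. So only velocities of nodes $n-1,n,n+1$ lying in $(0,4]$ remain, and these are at most $C(M/\delta_n)^{1/2}$. By Lemma~\ref{lem:static}(iv), $y\le C\delta_n^{1/2}M^{1/8}$. The sum is therefore bounded by
\[ C(y^2+y^3/\delta_n)(M/\delta_n)^{1/2}\le CM^{7/8}. \]
Finally, $|f_n|\le CM^{1/4}$, and $\loc\ge0$ because $e_k\ge0$ and $e_k+f_k\ge0$.
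\end{proof}

\subsection{The iteration over scales}
If \eqref{eq:M} holds, let $r_1=0$ and $\Psi(r)=r^5$. Otherwise let
\[ r_1=h^{\eta/2},\qquad \Psi(r)=\min\big\{1,\ r^5,\ r^5(r/r_1)^{2/\eta}\big\}. \]
In both cases $\Psi$ is non-decreasing and $\Psi(2r)\le C\Psi(r)$. For $\mu\in(0,1]$, let $\beta(\mu)$ be the smallest $r$ with $\Psi(r)=\mu$. Then
\[ \beta(\mu)\le\mu^{1/5}+r_1,\qquad \beta(\mu/2)\ge2^{-1/5}\beta(\mu). \]
We are going to propagate the bound
\begin{align}\label{eq:H}
 x_k(t)\ge\beta(\mu_k)\qquad\text{for all }k,
\end{align}
which implies $x_0>0$ and $N\le\Psi$. Define the time-dependent quantities
\[
 d(r):=1+\frac{\dss(r)}{r^2\Psi(r)},\qquad S(r):=\sum_{i\ge0}\omega(r,2^ir)\,d(2^ir),\qquad \omega(r,R):=\frac rR+\min\Big\{R,\frac1R\Big\}.
\]
The weights in $S(r)$ sum to at most $6$, and $S\ge1$. Since $d(R)\le Cd(R')$ for $R\le R'\le2R$, we have
\begin{align}\label{eq:S}
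 \omega(r,R)\,d(16R)\le CS(r)\quad\text{for }R\ge r,\qquad d(R)\le CS(r)\quad\text{for }r\le R\le16r .
\end{align}

\begin{lemma}\label{lem:iter}
Let \eqref{eq:H} hold on $[0,T]$, where $T\le1$, and let $r>0$.
\begin{enumerate}
\item[(i)] If $x_n\le4r$, $x_{n+1}\ge r$ and $\ell_\nph\ge x_{n+1}/5$ at some time in $[0,T]$, then $|P_\nph|\le Cr\delta_nS(r)^{1/4}$ at that time.
\item[(ii)] $\int_0^TS(r)^{1/2}\dd t\le CT^{1/6}$ and $\int_0^TS(r)^{1/4}\dd t\le CT^{7/12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R>0$, \emph{rescaling by $R$} means dividing lengths by $R$, masses by $\Psi(R)$, and time by $\tau=R^5/\Psi(R)\ge1$. Velocities are then divided by $R/\tau$, and dissipations by $R^2\Psi(R)/\tau^2$. The rescaled solution satisfies \eqref{eq:local} with $C_0=C(\Lambda)$ and $M\le C\tau^2d(16R)$.

For (i), rescale by $R=x_{n+1}$. Lemma~\ref{lem:static}(iv) gives
\[ \frac{|P_\nph|}{\delta_n}\le CR\Big(\frac{\delta_n}{R^5}\Big)^\eta\tau^{\eta-1/2}d(16R)^{1/4},\qquad\text{and}\quad \delta_n\le N(4r)\le C\Psi(r). \]
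Under \eqref{eq:M}, the factor in front of $d(16R)^{1/4}$ is at most $Cr(r/R)^{1/4}$. Otherwise $\tau\ge\max\{1,R^5\}$ and $\eta\le\frac1{12}$, so the factor is at most $C\delta_n^\eta\min\{R,1/R\}^{1/4}$. Here $\delta_n^\eta\le Cr$: for $r\ge h^\eta$ because $\delta_n\le h$, and for $r\le h^\eta=r_1^2$ because then $\Psi(r)\le r^{1/\eta}$. In both cases \eqref{eq:S} gives (i).

For (ii), rescale by $r$, and let $\loc_r$ be $1/\tau$ times the functional $\loc$ of the rescaled solution. If the rescaled solution has a long cell $\nph$, then (i) applies to it, and
\[ \frac{|v_nP_\nph|}{r^2\Psi(r)}\le C\frac{(N(2r)\dss(2r))^{1/2}}{r\Psi(r)}S(r)^{1/4}\le CS(r)^{3/4}. \]
In the original time variable, Lemma~\ref{lem:diss} therefore implies
\[ 0\le\loc_r\le CS(r)^{2/5},\qquad \ddt\loc_r+d(r)\le CS(r)^{9/10}. \]
Multiply by $t^{3/4}$, integrate by parts in time, and use Young's inequality:
\begin{align*}
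 \int_0^Tt^{3/4}d(r)\dd t&\le C\int_0^T\big(t^{3/4}S(r)^{9/10}+t^{-1/4}S(r)^{2/5}\big)\dd t\\
 &\le\frac1{12}\int_0^Tt^{3/4}S(r)\dd t+C\int_0^T\big(t^{3/4}+t^{-11/12}\big)\dd t .
\end{align*}
Let $J$ be the supremum of the left-hand side over $r>0$. It is finite, since the velocities are bounded on $[0,T]$ and $\dss(r)=0$ for $r<\beta(\mu_0)$. As $\int_0^Tt^{3/4}S(r)\dd t\le6J$, we get $J\le\frac12J+CT^{1/12}$. Thus $\int_0^Tt^{3/4}S(r)\dd t\le CT^{1/12}$, and H\"older's inequality gives (ii).
\end{proof}

\begin{lemma}\label{lem:propagate}
There is $T_0=T_0(\Lambda)\in(0,1]$ such that \eqref{eq:H} holds on $[0,T_0]$ whenever $x_k(0)\ge3\beta(\mu_k)$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that $T\le1$ is the first time of equality in \eqref{eq:H}, say $x_k(T)=r=\beta(\mu_k)$. The nodes $j\le k$ with $\mu_j\ge\mu_k/2$ have total mass at least $\mu_k/2=\Psi(r)/2$. Each of them starts to the right of $3\cdot2^{-1/5}r>2r$ and ends at or to the left of $r$. By Lemma~\ref{lem:iter}(ii),
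\[
 \tfrac12r\Psi(r)\le\int_0^T\sum_{x_j\le2r}|v_j|\delta_j\dd t\le\int_0^T\big(N(2r)\dss(2r)\big)^{1/2}\dd t\le Cr\Psi(r)T^{1/6}.
\]
This bounds $T$ from below.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:TF}}\label{sct:end}
Given $t>0$, put $\lambda=(t/T_0)^{1/5}$ and $y=\min_k\{\bar x_k-3\lambda\beta(\mu_k)\}$. Lemma~\ref{lem:propagate} applies to the solution $s\mapsto(x(\lambda^5s)-y)/\lambda$ and gives $x_0(t)\ge y$. This proves \eqref{eq:HLTF}, and under \eqref{eq:M} it does so without the last term. The second claim in (a) follows from \eqref{eq:init} and $\xi_{k+1}^{1/5}\le\xi_k^{1/5}+h^{1/5}$.

It remains to prove \eqref{eq:mainTF}. That estimate is invariant under $(x,t)\mapsto(\lambda x,\lambda^5t)$, so we may assume $B=3^{-5}/(1+\Lambda)$. Put $r_0=\delta_\hi^{1/5}$, and translate so that $a=3r_0$. By \eqref{eq:init} and \eqref{eq:ratio}, $\bar x_k\ge3\mu_k^{1/5}$ for all $k$, and $\bar x_1\ge6r_0$. Hence \eqref{eq:H} holds on $[0,T_0]$. For $k=0,1$ we have $\delta_k\ge r_0^5/2$, so
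\begin{align}\label{eq:speed}
 |v_k|\le\big(\dss(6r_0)/\delta_k\big)^{1/2}\le Cr_0S(r_0)^{1/2}\qquad\text{whenever }x_k\le6r_0 .
\end{align}
By Lemma~\ref{lem:iter}(ii), there is $c=c(\Lambda)>0$ such that $x_0\le4r_0$ and $x_1\ge5r_0$ on $[0,c]$. Then Lemma~\ref{lem:iter}(i) applies with $n=0$ and $r=r_0$. It gives $|v_0|=|P_\hi|/\delta_0\le Cr_0S(r_0)^{1/4}$. Using Lemma~\ref{lem:iter}(ii) on $[0,t]$, we conclude that $|x_0(t)-a|\le Cr_0t^{7/12}$ for $t\le c$.\qed

\section{Examples}\label{sct:examples}

\subsection{The order of the displacement}
Take equidistant meshes, and let $\bar u$ be a multiple of $(x-a)^4$ near $a$. In the normalization of Section~\ref{sct:end}, for large $K$ we have $\bar x_k-a=Lk^{1/5}r_0$ for $k=0,1,2$, with $L$ independent of $K$. The argument for \eqref{eq:speed} shows that these three nodes move by at most $Cr_0t^{1/6}$, where constants now depend on $\bar u$. Since $2^{1/5}-1<\frac15$, it follows that for $t\le c$ we have $z_{3/2}\ge5z_\hi$, and $\ell_\hi$ is comparable to $r_0$. Then \eqref{eq:P1} gives $v_0\ge cr_0$. So $x_0(t)-a\ge c\,\delta_\hi^{1/5}t$, and the power of $\delta_\hi$ in \eqref{eq:mainTF} is optimal.

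\subsection{The time scale}
The scheme \eqref{eq:dTF} conserves the center of mass $\bar c=\sum_k\delta_kx_k\le b$. By \eqref{eq:alpha}, the variance $V=\sum_k\delta_k(x_k-\bar c)^2$ satisfies $\dot V=-2\sum_\kappa P_\kappa\ell_\kappa=6\nrg$. Let $t\ge(b-a)^5$. By \eqref{eq:HLTF} and its mirror image, $x_K-x_0\le Ct^{1/5}$ on $[0,t]$. So \eqref{eq:Elower} gives $V(t)\ge ct^{2/5}$. Since $V\le(\bar c-x_0)(x_K-\bar c)$, we obtain
\[ x_0(t)\le b-ct^{1/5}. \]
Thus the support grows exactly like $t^{1/5}$, and the edge has advanced by at least $b-a$ at time $C(b-a)^5$. For the dilations of a fixed profile with $B<\infty$, this time is a constant multiple of $1/B$.

\subsection{Proof of Theorem \ref{thm:counter}}
Let $\eps=\Lambda^{-1/2}$; all constants in this proof are absolute. Put $\zeta_\kappa=z_\kappa\delta_\kappa^{-1/2}$. For $\kappa\le K-\frac32$, put $\varrho_\kappa=\zeta_\kappa/\zeta_{\kappa+1}$, and let $\varrho_{-\hi}=0$. We claim that for small $\eps$ the region
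\[ \varrho_\hi\le\tfrac34,\qquad \tfrac14\le\varrho_\kappa\le\tfrac34\quad\text{for }\tfrac32\le\kappa\le K-\tfrac32 \]
is forward invariant. In this region, \eqref{eq:P1} gives $|P_\kappa|\le C\zeta_\kappa^4$ for $\kappa\ge\frac32$, and
\begin{align}\label{eq:Pgeo}
 2P_\kappa=\zeta_\kappa^2\zeta_{\kappa+1}^2\big(1-3\varrho_\kappa^2+O(\eps)\big)\qquad\text{for }\kappa\le K-\tfrac32 .
\end{align}
Let $F(\varrho)=\varrho^2-3\varrho^4$. Since $\delta_\kapmh=\frac12\delta_\kappa(1+O(\eps^2))$, we find for $\kappa\le K-\frac32$
\[
 v_\kapmh=\frac{\zeta_{\kappa+1}^4}{\delta_\kappa}\big(F(\varrho_\kappa)-\varrho_\kappa^4F(\varrho_{\kappa-1})+O(\eps)\big),\qquad
 |v_\kapph|+|v_{\kappa+3/2}|\le C\eps^2\frac{\zeta_{\kappa+1}^4}{\delta_\kappa}.
\]
Now $\dot\zeta_\kappa/\zeta_\kappa=\zeta_\kappa\delta_\kappa^{-1/2}(v_\kapmh-v_\kapph)$. So whenever $\varrho_\kappa\ge\frac14$,
\[ \frac{\dot\varrho_\kappa}{\varrho_\kappa}=\zeta_\kappa\zeta_{\kappa+1}^4\delta_\kappa^{-3/2}\big(F(\varrho_\kappa)-\varrho_\kappa^4F(\varrho_{\kappa-1})+O(\eps)\big). \]
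On $[0,\frac34]$ we have $F(\frac34)=-\frac{99}{256}\le F\le\frac1{12}$, and $F(\frac14)=\frac{13}{256}$. Hence $\dot\varrho_\kappa>0$ at $\varrho_\kappa=\frac14$, and $\dot\varrho_\kappa<0$ at $\varrho_\kappa=\frac34$. This proves the claim.

Choose initially $\bar x_0=0$, $\bar x_1=1$, $\zeta_{K-\hi}=1$, and $\varrho_\kappa=\frac12$ for $\kappa\ge\frac32$. Then $\varrho_\hi=O(\eps)$. Let $\bar u$ be any admissible datum with these initial positions that equals $5\delta_\hi x^4$ on $[0,1]$. It satisfies $B\le1$.

The last cell has mass at least $\frac12$, so its two nodes have speed at most $C\zeta_{K-\hi}^4$. For $t\le c$, they therefore move by at most $\frac18$, and $\frac12\le\zeta_{K-\hi}\le2$. It follows that
\[ \tfrac12\,4^{2-K}\le\zeta_{3/2}\le2,\qquad \ell_{K-\hi-i}\le2(4\eps)^i\quad\text{for }1\le i\le K-2 . \]
In particular $|x_1-1|\le\frac14$. As long as $\frac12\le\ell_\hi\le2$, we have $\varrho_\hi=\delta_\hi^{1/2}/(\ell_\hi\zeta_{3/2})=O(\eps)$, and \eqref{eq:Pgeo} gives
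\[ v_0=\ell_\hi^{-2}\zeta_{3/2}^2\big(1+O(\eps)\big). \]
So $0<v_0\le C$, and the bounds on $\ell_\hi$ persist for $t\le c$, after decreasing $c$. Hence $v_0\ge c\,16^{-K}$ on $[0,c]$. Since $\delta_\hi\le\Lambda^{1-K}$, the theorem follows.\qed

\medskip
For $\Lambda>2^{20}$ the exponent in Theorem~\ref{thm:counter} is less than $\frac15$, so \eqref{eq:mainTF} fails as $K\to\infty$.

\appendix
\section{An elementary inequality}

\begin{lemma}\label{lem:elementary}
Let $\theta$ and $\bar s$ be as in Section 4, and $\Phi(s)=s^{2\theta}+2s^\theta$. There is $c=c(\Lambda)>0$ such that
\[ \frac{\Phi(s_+)-3}{s_+-1}+\frac{\Phi(s_-)-3}{1-s_-}\le-c(s_+-s_-)\qquad\text{for }0<s_-<1<s_+\le\bar s . \]
\end{lemma}

\begin{proof}
The left-hand side is $s_+-s_-$ times the divided difference $\Phi[s_-,1,s_+]$.

If $\eta=1/(12\Lambda)$, then $\eta\bar s\le\frac14$ and $1-\theta\ge\frac38$. Thus, on $(0,\bar s]$,
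\[ \Phi''(s)=2\theta s^{\theta-2}\big(\eta s^\theta-(1-\theta)\big)\le-\tfrac18\bar s^{-2}, \]
and the claim follows.

If $\theta=\frac58$ and $\bar s=2$, then $\Phi'''(s)=\frac{15}{256}s^{-19/8}(11-4s^{5/8})>0$ on $(0,2]$. The divided difference is therefore increasing in each argument, and so it is at most
\[ \Phi[1,1,2]=\Phi(2)-\Phi(1)-\Phi'(1)=2^{5/4}+2^{13/8}-\tfrac{11}2<-\tfrac1{30}.\qedhere \]
\end{proof}

\end{document}
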